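\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\s}{\mathbb{S}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title[On the saturation of the Rayleigh--Taylor instability]{On the saturation of the Rayleigh--Taylor instability in Muskat and Stokes flows: Global existence, fingering, and stability results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two immiscible fluids, the heavier one on top, fill a periodic channel and move under gravity and surface tension according to Darcy's law or to the Stokes equations.
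We prove that a flow along a sufficiently thin channel arrests the Rayleigh--Taylor instability, however many modes are unstable.
Small perturbations of the flat interface exist for all time, stay small, and end up, after rescaling, near the Kuramoto--Sivashinsky attractor.
This establishes for the full free boundary problem a mechanism proposed in 1983 by Babchin, Frenkel, Levich, and Sivashinsky.
We also construct travelling fingers which are exponentially stable.
Without the flow the instability does not saturate, and steady fingers of every amplitude are unstable.
\end{abstract}

\maketitle

\section{Introduction}
When a heavy fluid lies above a lighter one, gravity amplifies the long waves on the interface, and surface tension damps only the short ones.
This is the Rayleigh--Taylor instability.
In a porous medium or a Hele-Shaw cell it is described by the Muskat problem, and for very viscous fluids by the two-phase Stokes equations.
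In coating processes and in dipping reservoirs one wants to know whether the growing waves reach the walls and break up the layer.

Babchin, Frenkel, Levich, and Sivashinsky \cite{BFLS} proposed that a flow along the interface prevents this.
The flow damps no mode, but it steepens the waves until surface tension can act on them.
Their argument is a formal reduction to the Kuramoto--Sivashinsky equation.
We refer to \cite{HG} for a related reduction, to \cite{ZY} for parallel flow in Hele-Shaw cells, and to \cite{Brun} for experiments under an inclined plane.
The solutions of the reduced equation are known to be bounded \cite{Il,CEES,Go}.
Whether the free boundary problem itself behaves in this way has, as far as we know, remained open.

The rigorous theory describes the stable side of the threshold and the onset of instability.
Escher and Matioc \cite{EM} wrote the Muskat problem as an abstract parabolic equation whose linearisation is a Fourier multiplier.
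They deduced that the flat interface is stable when surface tension dominates, and that steady fingers bifurcate from it and are unstable while they are small.
The branches are described in \cite{EEM}, and the stability of the large fingers is listed as an open problem in \cite[Remark 1.4]{Ma}.
The global existence results in \cite{GGS,BG,WTK} allow the heavy fluid to be on top, but require the flat state to be linearly stable.
Beyond the threshold it is known that solutions leave a small neighbourhood of the flat state \cite{GHS,PS}.
For Stokes flow without surface tension, growth in infinite time is shown in \cite{GGHSY}.

Long-wave models have been justified for stable films in \cite{GP,UI}.
The Kuramoto--Sivashinsky equation has been justified on bounded intervals of the slow time for a boundary layer model \cite{Ue} and for a Stefan problem \cite{BHL}.
Hopf bifurcation in layered flows with inertia is studied in \cite{RJ}.
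None of these results controls, for all time, an open set of solutions around a flat state with many unstable modes.

We prove such a result for both the Muskat and the Stokes problem, see Theorem \ref{T:main}.
In particular, every nonzero inclination saturates the instability in a sufficiently thin porous layer, cf. Corollary \ref{C:1}.
Theorem \ref{T:fingers} provides fingering patterns which travel and are stable.
Theorem \ref{T:rest} shows that both conclusions fail without the flow, and its proof answers the question in \cite{Ma}.
All results concern two-dimensional periodic flows without inertia.

The method is that of \cite{EM}: we straighten the interface, obtain a parabolic equation from the solution operator of a transmission problem, and use bifurcation and exchange of stability.
The new ingredient is a bound for this operator which is uniform in the thickness of the layer and loses no derivatives.
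We work in Wiener algebras with the supremum in time inside the sum, as Duchon and Robert did for vortex sheets \cite{DR}.
The idea of deducing global existence from the dissipativity of an amplitude equation is due to Schneider \cite{Sch}.

Section 2 contains the model and the saturation result.
We derive the operator equation in Section 3 and prove the result in Section 4.
Section 5 is devoted to travelling fingers and Section 6 to the layer at rest.

\section{Mathematical model and the saturation result}
Consider a straight channel of width $d$ which makes an angle $\alpha\in(-\pi/2,\pi/2)$ with the horizontal.
Let $X$ and $Y$ be the coordinates along and across it.
The walls are $Y=\pm dh_\pm$, where $h_\pm>0$ and $h_-+h_+=1$, and the interface is the graph of a function $F$ of $X$ with mean zero.
The subscripts $+$ and $-$ refer to the upper and the lower fluid.
The viscosities are $\mu_\pm>0$, and the densities satisfy $\varpi:=g(\rho_+-\rho_-)>0$.

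With the pressures $p_\pm$ and the potentials $U_\pm:=p_\pm+g\rho_\pm(X\sin\alpha+Y\cos\alpha)$, the velocities $\vec v_\pm$ are divergence free and obey
\begin{equation}\label{eq:laws}
\mu_\pm\vec v_\pm=-k\nabla U_\pm\quad(r=1)\qquad\text{or}\qquad \mu_\pm\Delta\vec v_\pm=\nabla U_\pm\quad(r=2).
\end{equation}
Here $k$ is the permeability, and the index $r$ distinguishes the Muskat problem from the Stokes problem.

The interface moves with the normal velocity of both fluids.
Let $\kappa$ be its curvature, $\nu$ its upward unit normal, and $\gamma>0$ the surface tension coefficient.
If $r=1$, then $p_+-p_-=\gamma\kappa$ on the interface.
If $r=2$, the velocity is continuous and the stress tensors satisfy $(\Sigma_--\Sigma_+)\nu=\gamma\kappa\nu$.
The walls are impermeable.
If $r=2$, the fluids adhere to them, and they may slide with constant speeds.
The total flux through the channel is a prescribed constant, and the velocities and $F$ are $2\pi L$-periodic in $X$.

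\subsection{The scaled problem}
Set
\[
x=\frac XL,\qquad y=\frac Yd,\qquad f=\frac Fd,\qquad \e=\frac dL,\qquad \lambda=\frac{\varpi L^2\cos\alpha}{\gamma}.
\]
Let $\s=\mathbb R/2\pi\mathbb Z$, $\Omega=\s\times(-h_-,h_+)$, and $\nabla_\e=(\p_1,\p_2)=(\e\p_x,\p_y)$.
We measure the viscosities in a unit $\bar\mu$, the stream function $\psi$ in the unit $K\gamma d^2/(\bar\mu L^3)$, and time in the unit $\bar\mu L^4/(K\gamma d)$.
Here $K=k$ if $r=1$ and $K=d^2$ if $r=2$.
With $\mu=\mu_\pm$ where $\pm(y-f(x))>0$, define
\[
a_f(\psi,\varphi):=\begin{cases}
\displaystyle\int_\Omega\mu\,\nabla_\e\psi\cdot\nabla_\e\varphi,&r=1,\\[2ex]
\displaystyle\int_\Omega\mu\big[(\p_2^2\psi-\p_1^2\psi)(\p_2^2\varphi-\p_1^2\varphi)+4\,\p_1\p_2\psi\,\p_1\p_2\varphi\big],&r=2.
\end{cases}
\]
Testing \eqref{eq:laws} with divergence free fields of zero flux eliminates the pressure and gives
\begin{equation}\label{eq:S}
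\left\{\begin{array}{l}
\psi\in b\Psi+H^r_0(\Omega),\\[1ex]
\displaystyle a_f(\psi,\varphi)=\int_\s\big[(\kappa_\e(f)+\lambda f)'+b\beta\big]\varphi(x,f(x))\,dx,\quad\varphi\in H^r_0(\Omega),\\[2ex]
\p_tf+\p_x\big[\psi(x,f(x))\big]=0,\qquad f(0)=f_0,
\end{array}\right.
\end{equation}
where $\kappa_\e(f):=f''(1+\e^2f'^2)^{-3/2}$ and a prime denotes $\p_x$.
The polynomial $b\Psi(y)$ carries the flux and the wall speeds, and $b\beta=\lambda\e^{-1}\tan\alpha$.
We fix $(\beta,\Psi)$, which describes how the flow is driven, and regard its strength $b\in\mathbb R$ as a parameter.

For a constant $f\equiv\zeta$ and $b=1$, the function $\psi$ describes a parallel flow.
Let $M(\zeta)$ be its value on the interface, which is the flux of the lower fluid up to a constant.
The only structural hypothesis we need is
\begin{equation}\label{eq:cond}
M''(0)\neq0.
\end{equation}
Solving the ordinary differential equation for $\psi$ shows that it holds in the following cases.
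\begin{itemize}
\item Let $r=1$ and $\Psi=Q(y+h_-)$. Then
\[
M''(0)=-\frac{2\mu_-\mu_+(\beta+Q(\mu_+-\mu_-))}{(\mu_-h_++\mu_+h_-)^{3}},
\]
so \eqref{eq:cond} holds as soon as the two fluids flow with different speeds.
\item Let $r=2$, $\mu_-=\mu_+$, $\beta=0$, and $\Psi=(y+h_-)^2/2$. This is plane Couette flow, and $M''(0)=1$.
\item Let $r=2$, $\mu_-=\mu_+$, $\beta=1$, and $\Psi=0$. This is a closed inclined channel. Here $M(\zeta)=(h_-+\zeta)^3(h_+-\zeta)^3/(3\mu_+)$, and \eqref{eq:cond} holds unless $h_-h_+=1/5$.
\end{itemize}
By analyticity, \eqref{eq:cond} holds for generic viscosities and depths in the last two cases as well.

Put $\theta:=r-1/2$.
A \emph{solution} of \eqref{eq:S} is a real function $f$ with mean zero which is smooth and satisfies \eqref{eq:S} for $t>0$, and whose Fourier coefficients are continuous up to $t=0$ with
\[
\sum_n|n|^{3-\theta}\max_{[0,T]}|\widehat f_n|<\infty
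\]
on every compact interval of existence $[0,T]$.

The result involves the Kuramoto--Sivashinsky equation
\begin{equation}\label{eq:KS}
\p_tw+w''''+\lambda w''+ww'=0,\qquad\int_\s w\,dx=0 .
\end{equation}
For each $\lambda>0$ it defines a global semiflow in $L_2(\s)$ and in $H^1(\s)$, and it has an absorbing ball in $L_2(\s)$, see \cite{Il,CEES,Go}.
By parabolic smoothing (cf. \cite[Section III.4]{Te}), the orbits of a bounded subset of $L_2(\s)$ are bounded in $H^4(\s)$ for $t\geq\tau$, for any $\tau>0$.
They are attracted uniformly in $H^4(\s)$ by the global attractor $\mathcal K$, which is compact in $H^4(\s)$ and invariant under translations.

For $b\neq0$ we set
\begin{equation}\label{eq:u}
\eta:=\frac1{|b|}+|b|\e^2,\qquad u(t,x):=bM''(0)\,f(t,x+bM'(0)t),
\end{equation}
and note that $2\e\leq\eta$.

\begin{thm}[Saturation]\label{T:main}
Let $r\in\{1,2\}$ and $\lambda>0$, and assume \eqref{eq:cond}.
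For each $R>0$ there is $R_1>0$ with the following property.
Given $\delta>0$, there are $\eta_0,T_0>0$ such that, if $\eta\leq\eta_0$ and $f_0\in H^4(\s)$ has mean zero and satisfies $\|f_0\|_{H^4}\leq R/|b|$, then:
\begin{itemize}
\item[(i)] Problem \eqref{eq:S} has a unique global solution. It is real-analytic for $t>0$, and $\|f(t)\|_{C^1}\leq R_1/|b|$ for all $t\geq0$.
\item[(ii)] $\dist_{C^1}(u(t),\mathcal K)\leq\delta$ for all $t\geq T_0$.
\item[(iii)] For every $t_0\geq0$, the solution $w$ of \eqref{eq:KS} with $w(0)=u(t_0)$ satisfies $\|u(t_0+t)-w(t)\|_{H^1}\leq\delta$ for $0\leq t\leq1/\delta$.
\end{itemize}
\end{thm}

\begin{rem}
The linear growth rate of the $n$-th mode is a positive multiple of $\lambda-n^2$ and does not depend on $b$, see \eqref{eq:spec}.
Hence all modes with $0<n^2<\lambda$ are unstable, and their number is arbitrary.
Since $\mathcal K$ does not depend on $R$, the admissible initial data may be larger than the final amplitude by any prescribed factor.
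\end{rem}

In a closed inclined channel we have $\beta=1$, $\Psi=0$, and $b=\lambda\e^{-1}\tan\alpha$.
Thus $\eta=O(\e)$ for fixed $\lambda$ and $\alpha\neq0$, and we obtain:

\begin{cor}\label{C:1}
Consider the Muskat problem in a closed channel, with arbitrary viscosities and depths and any inclination $\alpha\neq0$.
Given $\lambda,R>0$, there are $\e_0,R_1>0$ such that, for $\e\leq\e_0$, every $f_0$ with mean zero and $\|f_0\|_{H^4}\leq R\e$ gives rise to a global solution with $\sup_{t\geq0}\|f(t)\|_{C^1}\leq R_1\e$.
\end{cor}

\section{The operator equation}
In Sections 3--5 we assume $\e\leq1$ and $|b|\geq1$.
Constants are independent of $\e$ and $b$, and locally uniform in $\lambda$.
Function spaces are complexified whenever we speak of holomorphic maps.
Let $\jp\xi:=(1+\xi^2)^{1/2}$.
For $p\in\mathbb R$, let $\A_p$ be the space of distributions on $\s$ with
\[
|g|_p:=\sum_{n\in\mathbb Z}\jp{\e n}^p|\widehat g_n|<\infty .
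\]
Choose $\chi\in C^\infty_c(\mathbb R)$ with $\chi(0)=1$ and support in $\{|y|<\min(h_-,h_+)\}$, and put
\[
\overline f(x,y):=\sum_n\widehat f_n\,\chi(\jp{\e n}y)\,e^{inx},\qquad \phi_f(x,y):=(x,y+\overline f(x,y)).
\]
If $f$ is smooth and real and $|f|_1$ is small, then $\phi_f$ is a diffeomorphism of $\Omega$.
It is the identity near the walls and maps $\s\times\{0\}$ onto the interface.

\begin{lemma}\label{L:1}
There are $\delta_0>0$ and maps $\mathcal S$ and $\mathcal F$ from the ball $\{|f|_{3/2}<\delta_0\}$ into $\mathcal L(\A_{-\theta},\A_\theta)$ and $\A_\theta$, respectively, which are holomorphic, bounded independently of $\e$, and have the following property.
If $f$ and $g$ are smooth and real, then the solution $\psi\in b\Psi+H^r_0(\Omega)$ of
\[
a_f(\psi,\varphi)=\int_\s(g+b\beta)\varphi(x,f(x))\,dx,\qquad\varphi\in H^r_0(\Omega),
\]
satisfies $\psi(\cdot,f(\cdot))=\mathcal S(f)g+b\mathcal F(f)$.
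\end{lemma}
\begin{proof}
Let $I=(-h_-,h_+)$.
For $\xi\in\mathbb R$ we endow $H^r(I)$ with the norm $\|v\|_{(\xi)}:=\sum_{j\leq r}\jp\xi^{r-j}\|\p_y^jv\|_{L_2}$.
The one-dimensional Sobolev inequality gives
\begin{equation}\label{eq:Ag}
\jp\xi^{\theta-j}\|\p_y^jv\|_{L_\infty}\leq C\|v\|_{(\xi)},\qquad 0\leq j<r.
\end{equation}
Let $\W$ consist of the series $v=\sum v_n(y)e^{inx}$ with $\sum\|v_n\|_{(\e n)}<\infty$, and let $\W_0$ be the subspace where $v_n\in H^r_0(I)$ for all $n$.
Let $\W_0^\sharp$ be the $\ell^1$-sum of the duals of the spaces $(H^r_0(I),\|\cdot\|_{(\e n)})$.
By \eqref{eq:Ag}, the trace $\tr:\W\to\A_\theta$ at $y=0$ and its transpose $\tr^*:\A_{-\theta}\to\W_0^\sharp$ are uniformly bounded.

The form $a_0$ decouples the Fourier modes.
On the mode with $\e n=\xi$ it is
\begin{equation}\label{eq:modes}
\int_I\mu\big(|v_y|^2+\xi^2|v|^2\big)\qquad\text{or}\qquad\int_I\mu\big(|v_{yy}+\xi^2v|^2+4\xi^2|v_y|^2\big).
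\end{equation}
Both expressions are comparable with $\|v\|_{(\xi)}^2$ on $H^r_0(I)$, uniformly in $\xi$.
For the second one, replace $\mu$ by its minimum and integrate the mixed term by parts.
Thus $a_0$ defines an isomorphism $\mathcal A(0):\W_0\to\W_0^\sharp$ with uniformly bounded inverse.

We now pull $a_f$ back by $\phi_f$.
With $J=1+\p_2\overline f$, the measure is multiplied by $J$, the viscosity becomes $\mu_\pm$ for $\pm y>0$, and $\p_1$, $\p_2$ turn into $\p_1-J^{-1}\p_1\overline f\,\p_2$ and $J^{-1}\p_2$.
Hence the integrand of the new form is a finite sum of terms $\mu\, P(\nabla_\e\overline f)\,D(v)\,\widetilde D(\varphi)$.
Here $P$ is rational with a power of $J$ as denominator, and $D(v)$, $\widetilde D(v)$ are components of $\nabla_\e^rv$ or, if $r=2$, of $\nabla_\e^2\overline f\otimes\nabla_\e v$.

Let $\A(L_q)$ be the space of series with $\sum\|v_n\|_{L_q(I)}<\infty$.
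H\"older's inequality carries over to these spaces, and $\A(L_\infty)$ is a Banach algebra.
The definition of $\overline f$ and \eqref{eq:Ag} yield
\begin{gather*}
\|\nabla_\e\overline f\|_{\A(L_\infty)}+\|\nabla_\e^2\overline f\|_{\A(L_2)}\leq C|f|_{3/2},\\
\|\nabla_\e^rv\|_{\A(L_2)}+\|\nabla_\e^{r-1}v\|_{\A(L_\infty)}\leq C\|v\|_\W.
\end{gather*}
So $D(v)\in\A(L_2)$.
As a functional of $\varphi$, each term is of the form $\int G\cdot\nabla_\e^r\varphi$ with $G\in\A(L_2)$ or, if $r=2$, of the form $\int G\cdot\nabla_\e\varphi$ with $G\in\A(L_1)$.
By \eqref{eq:Ag}, both belong to $\W_0^\sharp$, with norm at most a constant times that of $G$.

The new form therefore defines an operator $\mathcal A(f)\in\mathcal L(\W,\W_0^\sharp)$ which is holomorphic and uniformly bounded on a fixed ball in $\A_{3/2}$.
On a smaller fixed ball, a Neumann series inverts its restriction to $\W_0$.
We set
\[
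\mathcal S(f):=\tr\mathcal A(f)^{-1}\tr^*,\qquad
\mathcal F(f):=\Psi(0)+\tr\mathcal A(f)^{-1}\big(\beta\tr^*1-\mathcal A(f)\Psi\big).
\]
Since $\W_0\subset H^r_0(\Omega)$, the last assertion follows from the uniqueness of variational solutions.
\end{proof}

The first Taylor coefficients of these maps are Fourier multipliers.
Write $\mathcal F(f)=\sum_j\mathcal F_j[f,\dots,f]$ with symmetric $j$-linear maps $\mathcal F_j$, and let $e_n:=e^{inx}$ and $[\xi]:=\min\{1,|\xi|\}$.

\begin{lemma}\label{L:2}
There are smooth functions $s,q_1,q_2$, independent of $\e$, such that
\[
\mathcal S(0)e_n=s(\e n)e_n,\qquad\mathcal F_1e_n=q_1(\e n)e_n,\qquad\mathcal F_2[e_n,e_m]=q_2(\e n,\e m)e_{n+m}.
\]
The functions $s$ and $q_1$ are real and even, and for $\xi,\zeta\in\e\mathbb Z$ we have
\begin{align}
C^{-1}\leq\jp\xi^{2\theta}s(\xi)&\leq C,\label{eq:s}\\
\jp\xi^\theta|q_1(\xi)-M'(0)|&\leq C[\xi]^2\jp\xi^{3/2},\label{eq:q1}\\
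\jp{\xi+\zeta}^\theta|q_2(\xi,\zeta)-M''(0)/2|&\leq C([\xi]+[\zeta])\jp\xi^{3/2}\jp\zeta^{3/2}.\label{eq:q2}
\end{align}
\end{lemma}
\begin{proof}
The number $s(\xi)$ is the supremum over $H^r_0(I)\setminus\{0\}$ of $|v(0)|^2$ divided by \eqref{eq:modes}.
So \eqref{eq:s} follows from \eqref{eq:Ag} and from the test function $v=\chi(\jp\xi y)$.

The Neumann series expresses $\mathcal F_j[e_{n_1},\dots,e_{n_j}]$ as a multiple of $e_{n_1+\dots+n_j}$.
The factor is a finite sum of compositions of operators in the variable $y$.
These depend on $\e$ and the $n_i$ only through the real numbers $\e n_i$, and they do so smoothly.
The map $\mathcal F$ commutes with $x\mapsto-x$ and with complex conjugation, so $q_1$ is even and real.
For constant $f$ we have $\mathcal F(f)=M(f)$, whence $q_1(0)=M'(0)$ and $q_2(0,0)=M''(0)/2$.
Taylor's theorem now gives \eqref{eq:q1} and \eqref{eq:q2} when all arguments lie in $[-1,1]$.
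Otherwise they follow from Cauchy's estimates and Lemma \ref{L:1}.
\end{proof}

From now on the unit $\bar\mu$ is chosen such that $s(0)=1$.

\subsection{The long-wave form of the equation}
For $n\neq0$ let
\[
\omega_n:=|n|^3\jp{\e n}^{-\theta},\qquad\omega_n^0:=|n|^{-1}\jp{\e n}^\theta.
\]
Let $\E_1$ and $\E_0$ be the spaces of distributions with mean zero normed by $\|u\|_1:=\sum\omega_n|\widehat u_n|$ and $\|u\|_0:=\sum\omega^0_n|\widehat u_n|$.
Then $\|g'\|_0\leq|g|_\theta$ and $|u'''|_{-\theta}=\|u\|_1$.
Since $\theta\leq3/2$, we have $C^{-1}|n|^{3/2}\leq\omega_n\leq|n|^3$, so that
\[
\|u\|_{C^1}\leq C\|u\|_1\leq C\|u\|_{H^4}.
\]
Moreover,
\begin{equation}\label{eq:w}
\jp{\e n}^{3/2}\leq(|n|^{-1}+\e)^3\omega_n,\qquad[\e n]^j\jp{\e n}^{3/2}\leq8\e^j\omega_n\quad(j=0,1,2).
\end{equation}
The second inequality follows from the first by distinguishing $|\e n|\leq1$ and $|\e n|>1$.

For $p\in\{2,3\}$, the weight $\jp n^p\jp{\e n}^{-\theta}$ is at least $1$, increases with $|n|$, and grows at most by the factor $8$ when $n$ is doubled.
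Hence it defines a Banach algebra, uniformly in $\e$.

Let $\Lambda$ be the Fourier multiplier with symbol $\sigma_n:=s(\e n)n^4$, and set
\[
B(u):=-\lambda\mathcal S(0)u''-uu'.
\]
By \eqref{eq:s}, $\sigma_n$ is comparable with $\omega_n/\omega_n^0$, and $C^{-1}|n|\leq\sigma_n\leq Cn^4$.

\begin{prop}\label{P:1}
There are $\delta_1>0$ and a holomorphic map $N$ from the ball $\{\|u\|_1<\delta_1|b|\}$ into $\E_0$, affine in $\lambda$ and commuting with translations, such that
\begin{equation}\label{eq:N}
\|N(u)\|_0\leq C\eta\,(\|u\|_1+\|u\|_1^3).
\end{equation}
A smooth real function $u$ with values in this ball corresponds through \eqref{eq:u} to a solution of \eqref{eq:S} if and only if
\begin{equation}\label{eq:CP}
\p_tu+\Lambda u=B(u)+N(u).
\end{equation}
\end{prop}
\begin{proof}
By \eqref{eq:w} we have $|f|_{3/2}\leq8\|f\|_1$.
So for small $\|f\|_1$, Lemma \ref{L:1} turns \eqref{eq:S} into
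\[
\p_tf+\p_x\big[\mathcal S(f)(\kappa_\e(f)+\lambda f)'+b\mathcal F(f)\big]=0.
\]
This is \eqref{eq:CP} with $N(u):=-bM''(0)\,\p_x(Z_1+bZ_2)$, where $f=u/(bM''(0))$ and
\begin{align*}
Z_1&:=\mathcal S(f)(\kappa_\e(f)+\lambda f)'-\mathcal S(0)(f''+\lambda f)',\\
Z_2&:=\mathcal F(f)-M(0)-M'(0)f-\tfrac12M''(0)f^2.
\end{align*}
We have $\kappa_\e(f)'-f'''=\big(f'[(1+\e^2f'^2)^{-1/2}-1]\big)''$.
Expanding in the algebra with $p=2$ shows that this is holomorphic in $f$, with $|\kappa_\e(f)'-f'''|_{-\theta}\leq C\|f\|_1^3$.
Together with Lemma \ref{L:1} we get $|Z_1|_\theta\leq C\|f\|_1^2$.

The terms of order one and two in $Z_2$ are estimated by \eqref{eq:q1}, \eqref{eq:q2}, and \eqref{eq:w}, and the remainder by Cauchy's estimates.
This gives
\[
|Z_2|_\theta\leq C\big(\e^2\|f\|_1+\e\|f\|_1^2+\|f\|_1^3\big).
\]
Consequently,
\[
\|N(u)\|_0\leq C\big(|b|\e^2\|u\|_1+(|b|^{-1}+\e)\|u\|_1^2+|b|^{-1}\|u\|_1^3\big),
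\]
which implies \eqref{eq:N}.
\end{proof}

\section{The proof of Theorem \ref{T:main}}
Given $T>0$, let $\X_T$ be the space of functions with mean zero, continuous Fourier coefficients, and finite norm
\[
\|u\|_{1,T}:=\sum_{n\neq0}\omega_n\max_{[0,T]}|\widehat u_n|.
\]
The norm $\|\cdot\|_{0,T}$ is defined likewise.
We have $\X_T\subset C([0,T],\E_1)$.
We solve \eqref{eq:CP} together with its versions
\begin{equation}\label{eq:CPp}
\p_tu=\varrho\,\big(-\Lambda u+B(u)+N(u)\big)+cu',\qquad u(0)=u_0,
\end{equation}
which are satisfied by $u(\varrho t,x+ct)$ if $u$ solves \eqref{eq:CP}.

\begin{lemma}\label{L:local}
For each $R>0$ there are $T_R,\eta_R>0$ with the following property.
If $T\leq T_R$, $\|u_0\|_1\leq R$, and $\eta+|\varrho-1|+|c|\leq\eta_R$, then \eqref{eq:CPp} has a unique solution with $\|u\|_{1,T}\leq2R$.
It depends holomorphically on $(u_0,\lambda,\varrho,c)$.

For $(\varrho,c)=(1,0)$ and real data, the solution is real-analytic in $(t,x)$ for $0<t<T$, and there is a constant $C_R$ such that
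\begin{equation}\label{eq:tail}
\sum_{|n|>m}\omega_n|\widehat u_n(t)|\leq Re^{-mt/C}+C_R\big(m^{-2}+\eta\big),\qquad m\geq1.
\end{equation}
\end{lemma}
\begin{proof}
Let $\mathcal DG(t):=\int_0^te^{-(t-t')\Lambda}G(t')\,dt'$.
The bounds for $\sigma_n$ give
\begin{equation}\label{eq:MR}
\omega_n\max_{[0,T]}|\widehat{\mathcal DG}_n|\leq C\min\{1,n^4T\}\,\omega_n^0\max_{[0,T]}|\widehat G_n|.
\end{equation}
By \eqref{eq:s} and \eqref{eq:w},
\begin{equation}\label{eq:B}
\omega_n^0|\widehat{B(u)}_n|\leq C(n^{-2}+\e^2)\,\omega_n\big(|\widehat u_n|+|\widehat{u^2}_n|\big).
\end{equation}
We use the algebra with $p=3$ and the inequality $\min\{1,n^4T\}\,n^{-2}\leq T^{1/2}$.
They yield $\|\mathcal DB(u)\|_{1,T}\leq C_R(T^{1/2}+\e^2)$ for $\|u\|_{1,T}\leq4R$.

Next, a bounded $j$-linear map from $\E_1$ to $\E_0$ has the same bound with respect to $\|\cdot\|_{1,T}$ and $\|\cdot\|_{0,T}$.
To see this, expand each argument in its Fourier series and use that the norms are $\ell^1$-norms.
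Apply \eqref{eq:N} on the ball of radius $8eR$, which is admissible for small $\eta$.
By Cauchy's estimates and polarisation, the $j$-th Taylor coefficient of $N$ has norm at most $C_R\eta(8R)^{-j}$.
Hence $N$ is holomorphic on $\{\|u\|_{1,T}\leq4R\}$, with $\|N(u)\|_{0,T}\leq C_R\eta$.

Finally, $\Lambda$ and $\p_x$ are uniformly bounded from $\E_1$ to $\E_0$.
Write \eqref{eq:CPp} as $u=e^{-t\Lambda}u_0+\mathcal DG(u)$, where $G:=(1-\varrho)\Lambda+\varrho(B+N)+c\p_x$.
We have shown that
\[
\|\mathcal DG(u)\|_{1,T}\leq C_R\big(T^{1/2}+\eta+|\varrho-1|+|c|\big)\qquad\text{for }\|u\|_{1,T}\leq4R.
\]
Choose $T_R$ and $\eta_R$ so that the right-hand side is at most $R/2$.
By Cauchy's estimates, $\mathcal DG$ has Lipschitz constant at most $1/4$ on the ball of radius $2R$.
Since $\|e^{-t\Lambda}u_0\|_{1,T}\leq R$, the contraction principle gives existence, uniqueness, and holomorphic dependence.

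Analyticity follows from the parameter trick of \cite{An}.
By uniqueness, $(\varrho,c)\mapsto u(\varrho t,x+ct)$ is analytic near $(1,0)$ for fixed $x$ and $0<t<T$.
Summing \eqref{eq:MR} and \eqref{eq:B} over $|n|>m$ and using $\sigma_n\geq|n|/C$, we get \eqref{eq:tail}.
\end{proof}

The estimate \eqref{eq:tail} allows us to pass to the limit $\eta\to0$ in the norm $\|\cdot\|_1$ itself.
This is what makes an iteration in time possible.
In the next lemma, the norm applied to $u_j$ is the one belonging to the $j$-th value of $\e$.

\begin{lemma}\label{L:limit}
For each $R>0$ there is $R'>0$ with the following property.
Consider a sequence of parameters $(\e,b)$ with $\eta\to0$, and real data with $\|u_j(0)\|_1\leq R$ and $u_j(0)\to w_0$ in $C^1(\s)$.
Let $w$ solve \eqref{eq:KS} with $w(0)=w_0$, and let $0<\tau<T$.
For large $j$, the solution $u_j$ of \eqref{eq:CP} exists on $[0,T]$ and satisfies $\|u_j(t)\|_1\leq R'$ there.
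Moreover,
\[
\max_{[0,T]}\|u_j-w\|_{C^1}+\max_{[\tau,T]}\|u_j-w\|_1\to0.
\]
\end{lemma}
\begin{proof}
On $[0,T_R]$ we have $\|u_j\|_{1,T_R}\leq2R$ for large $j$.
By \eqref{eq:CP}, each Fourier coefficient of $u_j$ is Lipschitz continuous in time, uniformly in $j$.
Since $\omega_n\geq|n|^{3/2}/C$, the sequence is relatively compact in $C([0,T_R],C^1(\s))$.
For fixed $n$ we have $s(\e n)\to1$ and $\widehat{N(u_j)}_n\to0$.
So every limit point solves \eqref{eq:KS} and therefore equals $w$.

For $t\geq\tau$, the high modes of $u_j$ are uniformly small in $\|\cdot\|_1$ by \eqref{eq:tail}.
The same holds for $w$, which is bounded in $H^4(\s)$ for $t\geq\tau$.
This proves the assertion for $T\leq T_R$.

There is $\widetilde R\geq R$, depending only on $R$, such that $\|w(t)\|_1\leq\widetilde R-1$ for all $t\geq T_R/2$.
We may therefore repeat the argument with $\widetilde R$ in place of $R$, starting successively at the times $T_R/2+iT_{\widetilde R}/2$ with $i=0,1,\dots$
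The assertion follows after finitely many steps, with $R'=2\widetilde R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
We may assume $\delta<1$.
Choose $R_0$, independent of $\e$, such that $\|u(0)\|_1\leq R_0$ for all admissible $f_0$ and $\|v\|_1\leq R_0-1$ for all $v\in\mathcal K$.
Let $R_0'$ be given by Lemma \ref{L:limit}.
The union over $\e$ of the balls $\{\|u\|_1\leq R_0\}$ is relatively compact in $C^1(\s)$.
So there is $T_0$ such that every solution of \eqref{eq:KS} starting in its closure is, for $t\geq T_0$, within $\delta/2$ of $\mathcal K$ in all the norms $\|\cdot\|_1$.

Arguing by contradiction, we infer from Lemma \ref{L:limit} that the following holds for small $\eta$.
Every real solution of \eqref{eq:CP} with $\|u(0)\|_1\leq R_0$ exists on $[0,2T_0]$, is bounded by $R_0'$ there, and satisfies
\[
\inf_{v\in\mathcal K}\|u(t)-v\|_1\leq\delta,\qquad T_0\leq t\leq2T_0.
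\]
In particular $\|u(T_0)\|_1\leq R_0$, and the statement applies again at the times $T_0,2T_0,\dots$
Thus $u$ is global, $\|u(t)\|_1\leq R_0'$ for $t\geq0$, and the last inequality holds for all $t\geq T_0$.
By Lemma \ref{L:local}, $u$ is analytic for $t>0$, and by Proposition \ref{P:1} it yields a solution of \eqref{eq:S}.

Suppose that a second solution coincides with $u$ up to a time $t_0\geq0$.
By dominated convergence, its norm over $[t_0,t_0+T]$ tends to $\|u(t_0)\|_1$ as $T\to0$.
So Lemma \ref{L:local} shows that both coincide beyond $t_0$.
After renaming $\delta$, this proves (i) and (ii).

For (iii), apply Lemma \ref{L:limit} with radius $R_0'$ to the data $u(t_0)$, again by contradiction, and use the continuity of the semiflow of \eqref{eq:KS} in $H^1(\s)$.
\end{proof}

\section{Travelling fingering patterns and stability}
Close to the threshold $\lambda=1$ we can identify a saturated state.
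In contrast to the steady fingers of \cite{EM}, it bifurcates into the range where the flat interface is unstable, and it is stable.

\begin{thm}[Stable travelling fingers]\label{T:fingers}
Let $r\in\{1,2\}$ and assume \eqref{eq:cond}.
There are $\eta_0>0$ and $\lambda_0>1$ such that, for $\eta\leq\eta_0$ and $1<\lambda<\lambda_0$, problem \eqref{eq:S} has a real-analytic solution $f_*(x-c_*t)$ with
\begin{align*}
bM''(0)f_*&=\sqrt{48(\lambda-1)}\,\big(\cos x+O(\eta+\sqrt{\lambda-1})\big)\quad\text{in }\E_1,\\
c_*&=bM'(0)+O(\eta+\lambda-1).
\end{align*}
This wave is exponentially stable up to translation.
That is, there are $\delta,\varsigma,C_*>0$, depending on the wave, such that for real $f_0\in\E_1$ with $\|f_0-f_*\|_1\leq\delta$ the solution is global and, for some $a\in\mathbb R$,
\[
\|f(t,\cdot+c_*t)-f_*(\cdot+a)\|_1\leq C_*e^{-\varsigma t}\|f_0-f_*\|_1,\qquad t\geq0.
\]
\end{thm}

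The proof adapts the arguments of Crandall and Rabinowitz \cite{CR,CR3} to the two parameters $\lambda$ and $c$.
All maps below are holomorphic and bounded on balls independent of $\e$ and $b$, so the $O$-terms are uniform.

\begin{proof}
A wave $u(x-ct)$ solves \eqref{eq:CP} if and only if
\[
\mathcal G(u,\lambda,c):=-\Lambda u+B(u)+N(u)+cu'=0.
\]
By Lemma \ref{L:2}, the derivative $\p_u\mathcal G(0,\lambda,c)$ is the Fourier multiplier with symbol
\begin{equation}\label{eq:spec}
z_n(\lambda,c)=s(\e n)\,n^2(\lambda-n^2)+in(c-c_n),\qquad c_n:=b\,(q_1(\e n)-q_1(0))\in\mathbb R.
\end{equation}
Note that $c_1,c_2=O(\eta)$.
At $(\lambda,c)=(1,c_1)$ we have $z_{\pm1}=0$, while $\operatorname{Re}z_n\leq-3\sigma_n/4$ for $|n|\geq2$.

We look for $u=A(2\cos x+v)$, where $v$ contains only modes with $|n|\geq2$.
The derivative of $A^{-1}\mathcal G$ with respect to $(v,\lambda,c)$, at $A=0$ and $(v,\lambda,c)=(0,1,c_1)$, is
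\[
(\dot v,\dot\lambda,\dot c)\mapsto\p_u\mathcal G(0,1,c_1)\dot v+2s(\e)\dot\lambda\cos x-2\dot c\sin x.
\]
It is an isomorphism onto $\E_0$ with uniformly bounded inverse.
The implicit function theorem provides an analytic branch $(u_A,\lambda(A),c(A))$ of real solutions on an interval $|A|<A_0$ which is independent of $\e$ and $b$.
Translating by $\pi$ shows that $\lambda(A)$ and $c(A)$ are even.
Each $u_A$ is real-analytic in $x$ by Lemma \ref{L:local}.

We have $u_A=2A\cos x+2A^2\operatorname{Re}(A_2e^{2ix})+O(A^3)$ for some $A_2\in\mathbb C$.
In view of \eqref{eq:N}, the second and the first mode of $\mathcal G=0$ give
\[
-12A_2-i=O(\eta),\qquad s(\e)(\lambda-1)+i(c-c_1)-iA_2A^2=O(\eta A^2+A^4).
\]
Therefore
\begin{equation}\label{eq:lam}
\lambda(A)=1+\Big(\frac1{12}+O(\eta)\Big)A^2+O(A^4),\qquad c(A)=O(\eta+A^2).
\end{equation}
Solving for $A>0$ and returning to $f$, we obtain the wave and the stated expansions.

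To prove stability, fix $T:=T_1$ from Lemma \ref{L:local}.
Let $\Theta(u_0,\lambda,c)$ be the value at time $T$ of the solution of \eqref{eq:CPp} with $\varrho=1$.
Then
\begin{equation}\label{eq:fix}
\Theta(u_A,\lambda(A),c(A))=u_A .
\end{equation}
Let $\mathcal M_A$ be the derivative of $\Theta$ with respect to $u_0$ at this point.
The operator $\mathcal M_0$ is the multiplier with symbol $e^{Tz_n(1,c_1)}$, and $\mathcal M_A=\mathcal M_0+O(A)$.
Hence $\mathcal M_A$ has two eigenvalues close to $1$, counted with multiplicity, whose spectral projection satisfies $P_A=P_0+O(A)$.
The rest of the spectrum lies in a fixed disc of radius less than $1$ about the origin.

All translates of $u_A$ are fixed points, so $\mathcal M_Au_A'=u_A'$.
Let $m_A$ be the other eigenvalue close to $1$.
From $\Theta(0,\lambda,c)=0$ and \eqref{eq:spec} we get, at the point in \eqref{eq:fix},
\[
\p_\lambda\Theta=2ATs(\e)\cos x+O(A^2),\qquad Tu_A'=\p_c\Theta=-2AT\sin x+O(A^2).
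\]
Differentiating \eqref{eq:fix} with respect to $A$ gives
\[
(\mathcal M_A-1)\,\p_Au_A=-\frac{d\lambda}{dA}\,\p_\lambda\Theta-\frac{dc}{dA}\,Tu_A'.
\]
We apply $P_A$ and pass to the quotient of its range by $u_A'$, on which $\mathcal M_A$ acts as multiplication by $m_A$.
Since $\p_Au_A=2\cos x+O(A)$, we find
\[
m_A=1-TA\,\frac{d\lambda}{dA}\,\big(s(\e)+O(A)\big).
\]
By \eqref{eq:lam}, $0<m_A<1$ for small $A\neq0$.

Thus $1$ is a simple eigenvalue of $\mathcal M_A$.
In an equivalent norm, $\mathcal M_A$ is a strict contraction on the complementary spectral subspace $Z$.
In the local coordinates $u=u_A(\cdot+a)+v$ with $v\in Z$, the map $\Theta$ fixes every point $(a,0)$.
So it has the form
\[
(a,v)\mapsto(a,\mathcal M_Av)+O\big((|a|+\|v\|_1)\|v\|_1\big),
\]
with a constant that may depend on the wave.
For small initial values, the iterates of $v$ therefore decay geometrically, and those of $a$ converge at the same rate.
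Intermediate times are covered by the Lipschitz dependence on the data in Lemma \ref{L:local}.
\end{proof}

\section{The layer at rest and instability}
We finally show that the flow along the channel is responsible for both results.
Let $b=0$, and let $\e,\lambda>0$ be arbitrary.
Constants may now depend on $\e$.
With $W:=(1+\e^2f'^2)^{1/2}$, the energy is
\[
E(f):=\int_\s\Big(\frac{W-1}{\e^2}-\frac\lambda2f^2\Big)dx.
\]
Let $\ell(t):=\min_x\min\{h_+-f,\,h_-+f\}$ denote the distance of the interface from the walls.

\begin{thm}[No saturation at rest]\label{T:rest}
Let $r\in\{1,2\}$ and $b=0$.
\begin{itemize}
\item[(i)] Every solution on $[0,T)$ with $E(f_0)<0$ satisfies
\[
\int_0^T\frac{\ell(t)^3}{\|f'(t)\|_{L_2}^2}\,dt\leq\frac C{|E(f_0)|}.
\]
So it cannot exist globally while staying bounded in $H^1(\s)$ and away from the walls.
If $\lambda\geq1$, this applies to $f_0=A\cos x$ for arbitrarily small $A\neq0$.
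\item[(ii)] Every steady state $f_*\neq0$ is unstable.
More precisely, there is $\delta>0$ such that no global solution with $f_0=\tau f_*$, $0<\tau\neq1$, stays within $C^1$-distance $\delta$ of the set of translates of $f_*$.
\end{itemize}
\end{thm}
\begin{proof}
Put $\Pi:=\kappa_\e(f)+\lambda f=(f'/W)'+\lambda f$ and $\mathcal Q:=a_f(\psi,\psi)$.
Choosing $\varphi=\psi$ in \eqref{eq:S} gives $dE(f)/dt=-\mathcal Q$.

Next choose $\varphi=P(x)\zeta(y)$ with $P\in H^2(\s)$.
Here the cut-off function $\zeta$ vanishes near the walls, equals $1$ at distance at least $\ell$ from them, and satisfies $|\p_y^j\zeta|\leq C\ell^{-j}$ for $j\leq2$.
The Cauchy--Schwarz inequality for $a_f$ gives
\begin{equation}\label{eq:test}
\Big|\int_\s\Pi'P\,dx\Big|\leq C\ell^{-3/2}\mathcal Q^{1/2}\|P\|_{H^2}.
\end{equation}

To prove (i), let $P$ be the primitive of $f$ with mean zero.
Since $\e^2f'^2/W=W-1/W\leq2(W-1)$, we have
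\[
-\int_\s\Pi'P\,dx=\int_\s\Big(\lambda f^2-\frac{f'^2}W\Big)dx\geq-2E(f)>0.
\]
So \eqref{eq:test} yields
\[
\frac d{dt}\,\frac1{E(f)}=\frac{\mathcal Q}{E(f)^2}\geq\frac{\ell^3}{C\|f'\|_{L_2}^2}.
\]
Integrating and using $E(f)<0$ gives the estimate.
The last claim of (i) follows from $W-1<\e^2f'^2/2$ for $f'\neq0$.

We turn to (ii).
A steady state has $\mathcal Q=0$, so $\Pi$ is constant by \eqref{eq:test}, and $\Pi=0$ because it has mean zero.
Then $z:=f'/W$ solves
\[
z''+\lambda z(1-\e^2z^2)^{-1/2}=0,\qquad f=-z'/\lambda.
\]
After dividing $z$ by its amplitude, the restoring force increases strictly with that amplitude.
Hence the minimal period is a continuous and strictly decreasing function of the amplitude.
It follows that, for small $\delta$, all steady states within $C^1$-distance $\delta$ of a translate of $f_*$ are translates of $f_*$.
We also take $\delta$ so small that this neighbourhood stays away from the walls.

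The function
\[
\frac1\tau\frac d{d\tau}E(\tau f_*)=\int_\s\Big(\frac{f_*'^2}{(1+\e^2\tau^2f_*'^2)^{1/2}}-\lambda f_*^2\Big)dx
\]
is strictly decreasing for $\tau>0$ and vanishes at $\tau=1$.
Hence $E(\tau f_*)<E(f_*)$ for $0<\tau\neq1$.

Suppose that a solution starting at $\tau f_*$ remains in the neighbourhood for all time.
Then $\mathcal Q(t_j)\to0$ along a sequence $t_j\to\infty$, and we may assume that $f(t_j)$ converges uniformly.
With $P'=f$ we have $\Pi'=(z+\lambda P)''$.
So by \eqref{eq:test}, a subsequence of $z(t_j)+\lambda P(t_j)$ converges in $L_2(\s)$ to a constant.
Since the slopes are bounded, $f(t_j)$ converges in $H^1(\s)$ along this subsequence.
The limit is a steady state in the neighbourhood, hence a translate of $f_*$.
Therefore $E(f_*)=\lim E(f(t_j))\leq E(\tau f_*)$, which is a contradiction.
\end{proof}

\begin{rem}
The proof of (ii) uses only the energy identity and \eqref{eq:test} with a fixed cut-off function.
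Both remain valid for the Muskat problem with two layers of infinite depth, as considered in \cite{Ma}.
Hence the large finger-shaped equilibria in \cite[Remark 1.4]{Ma} are all unstable.
\end{rem}

\end{document}
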